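# A short proof that Directed k-Leaf is solvable in time 3.5^k · n^{O(1)}

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daligault, Gutin, Kim and Yeo proved that one can decide in time $3.72^k n^{O(1)}$ whether a digraph has an out-branching with at least $k$ leaves. We give a simpler, self-contained proof, which also lowers the base to $3.5$. The algorithm is a single loop. Its correctness rests on one pruning argument, and its running time on one geometric series.

## 1. Introduction

An *out-tree* in a digraph $D$ is a rooted subtree whose arcs point away from the root. Its *leaves* are its vertices of out-degree zero, and its other vertices are *internal*. A spanning out-tree is an *out-branching*. The problem Directed $k$-Leaf asks whether $D$ has an out-branching with at least $k$ leaves. Throughout, $D$ has $n$ vertices and $m$ arcs, and $k\ge1$.

### Previous results

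Alon et al. [1] proved that the problem is fixed-parameter tractable on a wide class of digraphs, and Bonsma and Dorn [4] solved it on all digraphs in time $2^{O(k\log k)}n^{O(1)}$. Kneis, Langer and Rossmanith [7] obtained $4^kn^{O(1)}$. The main theorem of Daligault, Gutin, Kim and Yeo [5] improves this to $3.72^kn^{O(1)}$. To my knowledge this is still the best published deterministic bound (it is the one quoted in [6]), and the proof in [5] is the simplest known.

Later work does not supply another proof of that theorem. The bases $3.4575$ [2] and $3.188$ [10] are for undirected graphs, and the algebraic algorithm of [3] has base $4$ in the worst case. Kundu et al. [8] obtain the asymptotically better bound $2^{o(k)}n^{O(1)}$, but their algorithm is randomized and assumes the recently announced subexponential algorithms for counting solutions of fixed-width CNF formulas.

### What is new

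**Theorem.** *There is a deterministic polynomial-space algorithm that, given $D$, a vertex $r$ and an integer $k$, finds an out-branching rooted at $r$ with at least $k$ leaves, or reports that none exists, in time $O(3.5^k\,n(n+m))$. Trying every root solves Directed $k$-Leaf in time $O(3.5^k\,n^2(n+m))$.*

We keep two known ideas. From [7] we take the scheme of growing a tree, branching on whether a current leaf stays a leaf, and following a path until it forks. From [5] we take the early expansion of vertices that cannot be leaves, and the observation that a finished subtree with two leaves forces a further leaf elsewhere. The proof is simpler than that of [5] in three ways.

1. **Pruning replaces rerouting.** In [5], three separate constructions rebuild a spanning tree along auxiliary paths (Lemma 2.5 and the two cases of Theorem 3.1 there). We cut off a subtree and add at most one arc (Lemma 2).

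2. **The algorithm remembers only one earlier choice.** The algorithm of [5] colours its branching vertices, stores a digraph for each, and later searches for a path in the digraph stored at the nearest coloured ancestor. We recurse only when a vertex is guessed to be internal, and that vertex is all the history we need.

3. **One series replaces the case analysis.** The analysis in [5] has five cases, spans up to three levels of the search tree, and tunes two constants. We show that the successive children of any call increase a single potential by at least $1,2,4,5,6,\dots$ (Lemma 1). The sequence $1,2,3,4,\dots$ would give base $4$, and skipping the $3$ gives base $3.5$.

The proof uses no outside results.

## 2. Trees

Fix $r$. From now on, *tree* means an out-tree of $D$ rooted at $r$. For a vertex $x$ of a tree $T$, let $T_x$ be the subtree formed by $x$ and its descendants. We write $\ell(\cdot)$ for the number of leaves, and $L+v$ for $L\cup\{v\}$. A *feeder* of $T_x$ is a vertex of $D$ outside $T_x$ that has an arc to a vertex of $T_x$ other than $x$.

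To *expand* a leaf $v$ of $T$ is to add to $T$ all out-neighbours of $v$ not yet in $T$, as children of $v$. The letters $T$ and $T_0$ always denote trees built from the one-vertex tree $\{r\}$ by expansions. Hence no internal vertex of $T$ has an out-neighbour outside $T$.

Let $L$ be any set of vertices of $D$. A *$(T,L)$-tree* is a tree that contains $T$ and has no internal vertex in $L$. The pair $(T,L)$ is *feasible* if there is a spanning $(T,L)$-tree. A *solution* of $(T,L)$ is a spanning $(T,L)$-tree with at least $k$ leaves.

We need three standard facts (compare [5, 7]).

**(A)** *If $(T,L)$ is feasible, every $(T,L)$-tree $R$ extends to a spanning $(T,L)$-tree with at least $\max\{\ell(R),|L|\}$ leaves.*

While $R$ is not spanning, feasibility provides an arc leaving $V(R)$ whose tail is not in $L$. Add any such arc. This creates one leaf and destroys at most one. At the end, every vertex of $L$ is a leaf. The same greedy process, run as a graph search from $T$, tests feasibility in time $O(n+m)$.

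**(B)** *If $S$ is a $(T,L)$-tree and all leaves of $T_x$ lie in $L$, then $S_x=T_x$.*

An arc of $S$ that is not in $T$ has its head outside $T$, so its tail is not internal in $T$. Its tail is not in $L$ either, so it is not in $T_x$.

**(C)** *Let $v$ be a leaf of $T$. If $(T,L)$ has a solution and $(T,L+v)$ has none, then expanding $v$ enlarges $T$, and $(T,L)$ still has a solution afterwards.*

In a solution $S$ of $(T,L)$, the vertex $v$ must have a child, and this child lies outside $T$. Change $S$ by making $v$ the parent of all its out-neighbours outside $T$. No cycle arises, because all ancestors of $v$ lie in $T$. No leaf becomes internal, so the result is the required solution.

## 3. The algorithm

The set $L$ holds the vertices that we have decided to make leaves. They need not belong to $T$ yet. The call $\mathrm{Search}(T,L,x)$ explores the guess that the leaf $x\notin L$ of $T$ has to become internal. Arguments are passed by value.

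> **Search**$(T,L,x)$. Repeat the following round.
>
> 1. If $(T,L)$ is infeasible, return. Otherwise, if $\ell(T)\ge k$ or $|L|\ge k$, stop the whole algorithm with the answer YES.
> 2. Choose a leaf $v$ of $T$ that is not in $L$, taking it from $T_x$ if possible. If there is no such leaf, return.
> 3. (a) If $\ell(T_x)=1$ or $(T,L+v)$ is infeasible, expand $v$, and return if $T$ did not grow.
>
>    (b) Otherwise, call $\mathrm{Search}(T,L,v)$ and then add $v$ to $L$.
> 4. If $T_x$ has exactly two leaves and both are in $L$, add all feeders of $T_x$ to $L$.

The algorithm calls $\mathrm{Search}(\{r\},\emptyset,r)$ and answers NO if this call returns.

Every completed round enlarges $T$ or $L$. So a call has at most $2n$ rounds, and takes time $O(n(n+m))$ apart from its recursive calls.

## 4. Running time

The *potential* of a call with arguments $(T,L,x)$ is $\ell(T)+|L|$. Its *children* are the calls it makes in step 3(b), in order.

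**Lemma 1.** *The potential of the $i$-th child of a call exceeds that of the call by at least $i$, and by at least $i+1$ if $i\ge3$.*

*Proof.* Let the call have arguments $(T_0,L_0,x)$. Let $v_1,v_2,\dots$ be the third arguments of its children, and let the $i$-th child have arguments $(T,L,v_i)$. Each leaf of $T_0$ other than $x$ has its own leaf of $T$ at or below it. So the increase in potential is at least
$$(\ell(T_x)-1)+|L\setminus L_0| .$$
This is at least $i$, because $\ell(T_x)\ge2$ in step 3(b) and $v_1,\dots,v_{i-1}\in L\setminus L_0$. It is at least $i+1$ if $\ell(T_x)\ge3$. It remains to find one more vertex in $L\setminus L_0$ when $i\ge3$ and $\ell(T_x)=2$.

In that case $v_1,v_2,v_3$ are distinct leaves of $T$, so one of them lies outside $T_x$. In particular $x\ne r$. The call was therefore itself made in step 3(b), so $(T_0,L_0+x)$ is feasible. A spanning $(T_0,L_0+x)$-tree has an arc entering the nonempty set $V(T_x)\setminus\{x\}$. Its tail $p$ is not in $L_0+x$, so $p$ is a feeder of $T_x$ and $p\notin L_0$.

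Now consider the first round in which step 2 chose a vertex outside $T_x$. At that moment all leaves below $x$ were in $L$, so the subtree at $x$ has not changed since. Hence $p$ was already in $L$, by step 4 of the preceding round. Every $v_j$ chosen before that moment lies in $T_x$, and every $v_j$ chosen from that moment on was outside $L$ when chosen. So $p$ differs from every $v_j$, and it is the required vertex. ∎

Put $c=1.87$, and give a call of potential $\mu$ the weight $c^{-\mu}$. By Lemma 1, the children of a call together weigh at most $q$ times as much as the call, where
$$q=c^{-1}+c^{-2}+c^{-4}+c^{-5}+\cdots=\frac1{c-1}-\frac1{c^3}<1.150-0.152<1 .$$
So all calls together weigh at most $1+q+q^2+\dots=1/(1-q)$.

The initial call has potential $1$, and every other call has potential at most $2k-2$ by step 1 of its parent. Thus every call weighs at least $c^{-2k}$. Since $c^2=3.4969$, the number of calls is at most
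$$\frac{c^{2k}}{1-q}=O(3.5^k).$$
This gives the time bound. Potentials increase along the recursion and never exceed $2n$, so the space used is polynomial.

## 5. Correctness

If the algorithm answers YES, then (A) extends $T$ to an out-branching with at least $k$ leaves.

For the converse, say that a call with arguments $(T_0,L_0,x)$ is *critical* if $(T_0,L_0)$ has a solution but every $(T_0,L_0+x)$-tree, spanning or not, has fewer than $k$ leaves. These are the calls whose guess about $x$ is right. The next lemma justifies both the test $\ell(T_x)=1$ in step 3 and step 4.

**Lemma 2 (pruning).** *Let $(T_0,L_0,x)$ be the arguments of a critical call, and let $S$ be a solution of $(T_0,L_0)$. Then $\ell(S_x)\ge2$. If $\ell(S_x)=2$, then every feeder of $S_x$ is a leaf of $S$.*

*Proof.* Delete the proper descendants of $x$ from $S$. Since $x$ is a leaf of $T_0$, the result $R$ is a $(T_0,L_0+x)$-tree. Hence
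$$k>\ell(R)=\ell(S)-\ell(S_x)+1\ge k-\ell(S_x)+1,$$
which gives $\ell(S_x)\ge2$.

If $\ell(S_x)=2$, then $\ell(R)=k-1$. A feeder that is internal in $S$ is also internal in $R$. Adding its arc to a deleted vertex would then give a $(T_0,L_0+x)$-tree with $k$ leaves, contrary to criticality. ∎

**Lemma 3.** *No critical call returns.*

*Proof.* Suppose otherwise, and consider the first critical call to return, with arguments $(T_0,L_0,x)$. Its children returned earlier, so none of them is critical.

Initially $(T,L)$ has a solution. We show that a round that starts with a solution does not return and ends with a solution, which is a contradiction. Since $T$ and $L$ only grow, every solution of $(T,L)$ or of $(T,L+v)$ is a solution of $(T_0,L_0)$, so Lemma 2 applies to it.

*Steps 1 and 2.* The pair $(T,L)$ is feasible, so step 1 does not return. If all leaves of $T$ were in $L$, then by (B), applied at the root, the solution would be $T$ itself, and step 1 would have stopped the algorithm. So step 2 finds a vertex $v$.

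*Step 3(a).* By (C), it suffices to show that $(T,L+v)$ has no solution. This is clear if that pair is infeasible. If $\ell(T_x)=1$, then the only leaf of $T_x$ lies in $L+v$, by the choice of $v$. By (B), a solution $S$ of $(T,L+v)$ would have $\ell(S_x)=1$, contrary to Lemma 2.

*Step 3(b).* The child is not critical, so some $(T,L+v)$-tree has at least $k$ leaves. Since $(T,L+v)$ is feasible, (A) extends this tree to a solution of $(T,L+v)$.

*Step 4.* If this step applies, a solution $S$ of $(T,L)$ has $S_x=T_x$ by (B). By Lemma 2, the vertices added to $L$ are leaves of $S$. So $S$ remains a solution. ∎

Now suppose that $D$ has an out-branching rooted at $r$ with at least $k$ leaves. If $k=1$, step 1 answers YES at once. If $k\ge2$, the initial call is critical, because the only tree in which $r$ is not internal is the one-vertex tree. By Lemma 3 this call does not return. The algorithm terminates by Section 4, so it answers YES. This proves the Theorem. ∎

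## 6. Remarks

**Prescribed arcs and leaves.** The correctness theorem of [5] is phrased for out-branchings that contain a given out-tree $Q$ and have a given set $L$ among their leaves. Our Theorem covers this form too. Delete all arcs leaving vertices of $L$, and all arcs not in $Q$ whose head is in $Q$. Then take $r$ to be the root of $Q$.

**Maximizing the number of leaves.** The $O(1.9973^n)$ algorithm that [5] derives from its main theorem improves to $O(1.992^n)$ by the same derivation. Apply the Theorem for every $k\le0.55n$. Also test $(\{r\},L)$ for feasibility, for every $r$ and every $L$ with $|L|>0.55n$. The largest successful $k$ or $|L|$ is the optimum. The two parts have exponential bases $3.5^{0.55}$ and $0.55^{-0.55}\,0.45^{-0.45}$, both below $1.992$. Faster algorithms in terms of $n$ are known; see for example [9].
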